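\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Wl}{W^s_{\mathrm{loc}}}
\newcommand{\Pl}{P_{\mathrm{loc}}}
\DeclareMathOperator{\inte}{int}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Co}{Corollary}
\newtheorem*{ThA}{Theorem 1$'$}
\newtheorem*{ThB}{Theorems 2$'$ and 3$'$}
\newtheorem*{ThL}{Local stable foliation theorem}
\newtheorem*{ThS}{Section theorem}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A short proof of the fiber bundle structure\\ of global stable foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eldering, Kvalheim and Revzen proved that the global stable foliation of a compact inflowing normally attracting invariant manifold is a disk bundle, isomorphic to the stable vector bundle and as smooth as the local foliation. We prove this theorem in full by cutting off a single time-$T$ map and iterating. One argument covers the continuous and the differentiable case, with or without boundary. We also treat their global linearization results directly, without doubling the manifold or quoting a local linearization theorem. The topological result is recovered in full. The smooth result needs one more derivative than was stated: we prove the corrected version and give a counterexample to the original one.
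\end{abstract}

\section{Introduction}

Near a normally attracting invariant manifold (NAIM) $M$, each trajectory of a flow approaches a distinguished trajectory on $M$. The points that follow the trajectory of $m\in M$ form the stable leaf $W^s(m)$. The classical theory \cite{Fen74,HPS} describes these leaves close to $M$, where they are small disks tangent to the stable bundle $E^s$. Far from $M$ they may be badly distorted, and it is natural to ask whether they can still be straightened simultaneously.

Eldering, Kvalheim and Revzen showed that they can \cite[Thm~1]{EKR}. Their theorem allows $M$ to have a boundary at which the flow points inward, as is needed for slow manifolds. Our main purpose is to give a simpler proof of it.

\subsection{Flavor of the argument}

Identify a small neighborhood of $M$ with a neighborhood of the zero section in a vector bundle $E$, by a map $\rho$ that sends fibers into leaves. In these coordinates the time-$T$ map $F$ is close to a linear contraction. A cutoff therefore extends it to a map $G$ on all of $E$ that is invertible and contracting on each fiber. The required isomorphism is
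\[
H=F^{-n}\circ\rho\circ G^n,\qquad n\text{ large}.
\]
We make no attempt to have $G$ linear, or part of a flow. In return the formula is locally independent of $n$, so there is no convergence to prove and no derivative is lost. Its inverse is just as explicit.

\subsection{Overview of results and earlier work}

Stated informally, the main result is the following.

\begin{ThA}
If the local stable foliation of a compact inflowing NAIM is $C^k$, $k\ge0$, then the global stable foliation is a $C^k$ disk bundle, isomorphic to any $C^k$ vector bundle approximating $E^s$.
\end{ThA}

The proof in \cite[\S3, App.~A]{EKR} flows each point for a time that depends on the point. To do so it constructs a radially monotone Lyapunov function, retractions onto its level sets, and linear and nonlinear parallel transports, with a change of differentiable structure to avoid losing a derivative. Injectivity, surjectivity and invertibility of the derivative then need separate arguments. Two other routes are noted there, each for part of the statement: Meigniez's theorem on submersions \cite{Mei} for smooth foliations, and the linearization theorem of Pugh and Shub \cite{PS} for $k=0$. We use none of these. Besides the local stable foliation theorem, from which \cite{EKR} also starts, we need the inverse function theorem and the contraction principle.

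The devices in our proof are old. The cutoff is the one in the Hartman--Grobman theorem \cite{Har}. For a single fixed point, extending the local contraction and iterating is the classical way to parametrize the global stable manifold; see \cite{Sma}, \cite[Ch.~2]{PdM}, and \cite[\S4]{AM} for Banach manifolds. This is the closest precedent for our argument. Extension by iteration is also standard for non-stationary normal forms \cite{Kal}. Our observation is that the fixed point argument works over a moving base, with full regularity, once the linear part is replaced by a $C^k$ approximation.

For completeness we also treat the second group of results in \cite{EKR}.

\begin{ThB}
On the global stable manifold of a compact inflowing NAIM, the flow is topologically conjugate to its linearization on $E^s$. Under the rate conditions of \cite{EKR}, there is a $C^k$ conjugacy if the vector field is $C^{k+2}$.
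\end{ThB}

In \cite[Thm~3]{EKR} a $C^{r-1}$ conjugacy is asserted for $C^r$ vector fields. We do not prove that assertion, because it is false (\S\ref{sec:example}). The fiber bundle theorem is not affected.

We fix notation and local coordinates in \S\ref{sec:prelim} and prove the main theorem in \S\ref{sec:bundle}. Linearization is the subject of \S\ref{sec:lin}, which the main theorem does not use.

\section{Preliminary constructions}\label{sec:prelim}

\subsection{The global stable foliation of an inflowing NAIM}

Let $f$ be a $C^r$ vector field, $r\ge1$, with flow $\Phi\colon\R\times Q\to Q$ on a smooth Riemannian manifold $Q$. Let $M\subset Q$ be a compact $C^r$ submanifold, possibly with boundary. We assume throughout that $M$ is an \emph{inflowing $1$-NAIM}. This means that $M$ is positively invariant, that $f$ points strictly inward along $\partial M$, and that there is a continuous invariant splitting $\T Q|_M=\T M\oplus E^s$ for which $A^t:=\D\Phi^t|_{E^s}$ satisfies
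\begin{equation}\label{eq:naim}
\|A^t_m\|\,\|(\D\Phi^t|_{\T_mM})^{-1}\|^i\le Ce^{at}\qquad(m\in M,\ t\ge0,\ i=0,1)
\end{equation}
with constants $C>0>a$. Note that $\Phi^t(M)\subset\inte M$ for $t>0$.

For a vector bundle $\pi\colon E\to M$ with a fiber metric, we write $E(\epsilon)=\{v:|v|<\epsilon\}$ and denote the derivative along the fibers by $\partial$. A \emph{$C^k$ isomorphism} is a $C^k$ bijection with $C^k$ inverse. Subsets of $Q$ carry the subspace topology, and for $k\ge1$ a map on such a subset is $C^k$ if it has local $C^k$ extensions.

The image $\Phi^{-1}(M)$ of $M$ under the time $-1$ map is again an inflowing NAIM. Its interior $M^+$ contains $M$, which gives us room at the boundary. We apply the classical local theory \cite{Fen74}, \cite[Thm~4.1]{HPS} to $\Phi^{-1}(M)$ and keep the part over $M^+$.

\begin{ThL}
There are an open neighborhood $U\subset Q$ of $M^+$ and a continuous retraction $\Pl\colon U\to M^+$, with fibers $\Wl(m)$, such that:
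\begin{enumerate}
\item[(L1)] $\Phi^t(\Wl(m))\subset\Wl(\Phi^tm)$ for $t\ge0$, and $d(\Phi^tx,\Phi^t\Pl x)\to0$ as $t\to\infty$, uniformly in $x\in U$.
\item[(L2)] There is a homeomorphism $\rho_0$ from an open neighborhood of the zero section of $E^s|_{M^+}$ onto $U$, with $\Pl\rho_0=\pi$ and $\rho_0(0_m)=m$. The derivative $\partial\rho_0$ exists and is continuous, and at $0_m$ it is the inclusion $E^s_m\subset\T_mQ$.
\end{enumerate}
\end{ThL}

The global leaves are the increasing unions $W^s(m)=\bigcup_{t\ge0}\Phi^{-t}(\Wl(\Phi^tm))$. They are pairwise disjoint, and
\begin{equation}\label{eq:inv}
\Phi^t(W^s(m))=W^s(\Phi^tm)\qquad\text{whenever } m,\Phi^tm\in M^+ .
\end{equation}
Let $P$ send $W^s(m)$ to $m$. Near any point of any leaf, $P=\Phi^{-t}\Pl\Phi^t$ for large $t$. Thus the domain of $P$ is open in $Q$, and $P$ is $C^k$ there as soon as $\Pl$ is $C^k$ over $M$.

The \emph{global stable manifold} of $M$ is $W=W^s(M)=P^{-1}(M)$. By (L1), each forward orbit in $W$ eventually stays in any given neighborhood of $M$.

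\subsection{Coordinates for the local stable foliation}

Let $0\le k\le r$, and let $E\to M$ be a $C^k$ vector bundle with a $C^k$ fiber metric. A \emph{$C^k$ tube} is a $C^k$ isomorphism $\rho$ from some $E(\epsilon)$ onto an open subset of $W$, such that $P\rho=\pi$, $\rho(0_m)=m$, and $\partial\rho$ exists and is continuous and injective. The following standard construction is also the first step in \cite{EKR}.

\begin{Lem}\label{lem:tube}
If $P\in C^k$ and $E$ is isomorphic to $E^s$ as a continuous vector bundle, then a $C^k$ tube exists.
\end{Lem}

\begin{proof}
For $k=0$, compose $\rho_0$ with an isomorphism $E\to E^s$.

For $k\ge1$, extend an isomorphism $E^s\to E$ by zero on $\T M$. Approximate the result by a $C^k$ linear bundle map $\Pi\colon\T Q|_M\to E$ that is still invertible on $E^s$. Near $M$ put
\[
\sigma(x)=\Pi\exp_{Px}^{-1}(x).
\]
Then $\sigma\in C^k$, $\pi\sigma=P$ and $\sigma(m)=0_m$. The derivative $\D\sigma_m$ is the identity on $\T_mM$ and is $\Pi$ on $E^s_m=\T_m\Wl(m)$. Hence $\sigma$ is a local $C^k$ isomorphism $W\to E$ at each $m\in M$. (If $m\in\partial M$, extend $E$ and $\Pi$ locally over $M^+$, apply the inverse function theorem, and restrict to the fibers over $M$.) Being injective on the compact set $M$, it is injective near $M$. Take $\rho=\sigma^{-1}$.
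\end{proof}

Given a tube, put $g^t=\rho^{-1}\Phi^t\rho$. For $t$ in a bounded interval $[0,T]$, this map is defined near the zero section, preserves it, and covers $\Phi^t|_M$. Its fiber derivative $\partial g^t(v)=\partial\rho(g^tv)^{-1}\,\D\Phi^t\,\partial\rho(v)$ is continuous in $(t,v)$. In particular,
\begin{equation}\label{eq:linpart}
\partial g^t(0)=J^{-1}A^tJ,\qquad\text{where } J=\partial\rho(0)\colon E\to E^s .
\end{equation}

\section{The global stable foliation is a disk bundle}\label{sec:bundle}

\begin{Th}[{\cite[Thm~1]{EKR}}]\label{th:bundle}
Let $M$ be a compact $C^r$ inflowing $1$-NAIM of a $C^r$ vector field, and suppose that $\Pl$ is $C^k$ over $M$, where $0\le k\le r$. Let $\pi\colon E\to M$ be any $C^k$ vector bundle isomorphic to $E^s$ as a continuous vector bundle. Then there is a $C^k$ isomorphism $H\colon E\to W^s(M)$ with $PH=\pi$. In particular, $P\colon W^s(M)\to M$ is a $C^k$ disk bundle isomorphic to $E$.
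\end{Th}

\begin{Rem}
A subbundle of $\T Q|_M$ that is $C^0$ close to $E^s$ projects isomorphically onto $E^s$ along $\T M$. So every $C^k$ approximation of $E^s$ is an admissible $E$. For $k=0$ the hypothesis on $\Pl$ always holds, and one may take $E=E^s$.
\end{Rem}

\begin{Co}
The same conclusion holds for a compact boundaryless $r$-normally hyperbolic invariant manifold whose local stable projection is $C^k$, when $W^s(M)$ has its immersed manifold structure. The analogous statement holds for $W^u(M)$.
\end{Co}

\begin{proof}
The proof of Theorem~\ref{th:bundle} uses only the $C^r$ flow, \eqref{eq:naim}, (L1) and (L2). By \cite[Thm~4.1]{HPS} these are available when $Q$ is replaced by the $C^r$ manifold $W^s(M)$, given a compatible smooth structure and metric. For $W^u(M)$, reverse time.
\end{proof}

\subsection{A preliminary result}

It suffices to find any global contraction of $E$ that agrees near the zero section with a time-$T$ map $F=\Phi^T$, $T>0$.

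\begin{Lem}\label{lem:iterate}
Let $\rho\colon E(\epsilon)\to W$ be a $C^k$ tube. Let $G\colon E\to E|_{F(M)}$ be a $C^k$ isomorphism covering $F|_M$, with $|Gv|\le\lambda|v|$ for some $\lambda<1$ and $\rho G=F\rho$ on $E(\epsilon)$. Then $H(v)=F^{-n}\rho\,G^n(v)$, for $n$ large, defines a $C^k$ isomorphism $E\to W$ with $PH=\pi$.
\end{Lem}

\begin{proof}
Let $O=\rho(E(\epsilon))$. The open sets $E_n=G^{-n}(E(\epsilon))$ increase to $E$, and the open sets $W_n=W\cap F^{-n}(O)$ increase to $W$. Each arrow in
\[
H_n\colon\ E_n\xrightarrow{\ G^n\ }E(\epsilon)|_{F^n(M)}\xrightarrow{\ \rho\ }O\cap P^{-1}(F^n(M))\xrightarrow{\ F^{-n}\ }W_n
\]
is a $C^k$ isomorphism, the last one by \eqref{eq:inv}, and $PH_n=\pi$. Since $\rho G=F\rho$ on $E(\epsilon)$, the map $H_{n+1}$ extends $H_n$. Their union is $H$.
\end{proof}

\subsection{The proof of Theorem \ref{th:bundle}}

\begin{proof}
Take a tube $\rho$ from Lemma~\ref{lem:tube}. By \eqref{eq:naim} and \eqref{eq:linpart} we can fix $T$ so that $A:=\partial g^T(0)$ has norm at most $1/2$. By compactness there is $c\in(0,1/2]$ with $|Av|\ge c|v|$ for all $v\in E$. Put $\eta=c/12$.

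The map $A$ need not be $C^k$. Using a partition of unity, choose a $C^k$ linear bundle map $L\colon E\to E$ covering $F|_M$ with $\|L-A\|<\eta$. For small $\epsilon$, the $C^k$ map $R=g^T-L$ is defined on $E(3\epsilon)$ and satisfies $\|\partial R\|\le\eta$ there, so that $|R(v)|\le\eta|v|$.

Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $|\chi'|\le2$. Define
\[
G(v)=Lv+\chi(|v|/\epsilon)\,R(v).
\]
This is a $C^k$ map on all of $E$. It covers $F|_M$ and equals $g^T$ on $E(\epsilon)$. Moreover,
\[
\|\partial G-A\|\le\eta+\eta+\frac2\epsilon\cdot2\epsilon\eta=\frac c2 .
\]
It follows first that $|Gv|\le\frac34|v|$. It also follows that, for $w\in E_{F(m)}$, the map
\[
v\mapsto v-A^{-1}(Gv-w)
\]
is a $\frac12$-contraction of $E_m$. Its unique fixed point is the unique solution of $Gv=w$, and it depends continuously on $(m,w)$. So $G\colon E\to E|_{F(M)}$ is a homeomorphism. If $k\ge1$, then $\D G$ is block triangular with invertible diagonal blocks $\D(F|_M)$ and $\partial G$, so $G^{-1}\in C^k$. Now apply Lemma~\ref{lem:iterate}.
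\end{proof}

\section{Global linearization}\label{sec:lin}

In \cite[\S4, App.~B]{EKR}, an inflowing NAIM is linearized by embedding it in a boundaryless one and quoting the local theorems of \cite{PS,Sak}. Here we work directly over $M$. Throughout this section $E=E^s$. A \emph{$C^k$ linearization} is a $C^k$ isomorphism $H\colon E^s\to W$ with $PH=\pi$ and $HA^t=\Phi^tH$ for all $t\ge0$.

\subsection{Topological linearization}

\begin{Th}[{\cite[Cor.~5]{EKR}}]\label{th:top}
Every compact inflowing $1$-NAIM has a $C^0$ linearization.
\end{Th}

We use an integral Lyapunov function as in \cite{PS}, and impact times as in \cite{LM,EKR}. The boundary is handled by counting the disks over $\partial M$ as part of the cross section.

\begin{proof}
Use the tube given by $\rho_0$, fix $T$ with $\|A^T\|\le1/2$, and set
\[
V(v)=\int_0^T|g^tv|^2\,dt,\qquad q(v)=\int_0^T|A^tv|^2\,dt .
\]
As $|v|\to0$ we have $\partial g^t(v)=A^t+o(1)$ uniformly. So for small $v\ne0$,
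\[
\partial V(v)\,v=(2+o(1))\,q(v)>0,\qquad \tfrac{d}{dt}\big|_{t=0}V(g^tv)=|g^Tv|^2-|v|^2<0 .
\]
Thus, on a small $E(\epsilon)$, the function $V$ increases strictly along rays and decreases strictly along nonzero orbits. The same is true of $q$ for the linear flow.

For small $c>0$, consider the compact sets $N=\rho_0\{V\le c\}$ and $N'=\{q\le c\}$. Let $N_\circ$ and $N'_\circ$ be the open subsets where the inequality is strict and the base point lies in $\inte M$. Then
\[
\Phi^t(N)\subset N_\circ,\qquad A^t(N')\subset N'_\circ\qquad(t>0).
\]
The radial map $v\mapsto\sqrt{V(v)/q(v)}\,v$, extended by zero, is a continuous bijection $\{V\le c\}\to N'$. Its inverse followed by $\rho_0$ is a homeomorphism $\kappa\colon N'\to N$ with $P\kappa=\pi$ and $\kappa(N'_\circ)=N_\circ$.

For $x\in W$ let $\tau(x)=\inf\{t\in\R:\Phi^tx\in N\}\in[-\infty,\infty)$. We have $\tau(x)<t$ exactly when $\Phi^tx\in N_\circ$, and $\tau(x)>t$ exactly when $\Phi^tx\notin N$. Hence $\tau$ is continuous and $\{\tau=0\}=N\setminus N_\circ$. By the uniformity in (L1), $\{\tau=-\infty\}$ is the set $\Lambda=\bigcap_{t\ge0}\Phi^t(M)$. The function $\tau'(v)=\inf\{t\in\R:\D\Phi^tv\in N'\}$ on $E^s$ has the corresponding properties. Define
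\[
H(v)=\Phi^{-\tau'(v)}\,\kappa\big(\D\Phi^{\tau'(v)}v\big)\quad\text{if }\tau'(v)>-\infty,\qquad H(0_m)=m\quad\text{if }m\in\Lambda .
\]
Then $PH=\pi$ by \eqref{eq:inv}, and $\tau H=\tau'$. Also $HA^t=\Phi^tH$, because $\tau'(A^tv)=\tau'(v)-t$. Exchanging the roles of the two flows gives the inverse of $H$.

Both maps are continuous away from $\Lambda$. If $v\to0_m$ with $m\in\Lambda$, then $\tau'(v)\to-\infty$. So (L1) gives $d(Hv,\pi v)\to0$, and $Hv\to m$. The same argument, with \eqref{eq:naim} in place of (L1), applies to $H^{-1}$.
\end{proof}

\subsection{Smooth linearization}

The rate conditions below are those of \cite[Thm~3]{EKR}. As before, $f$ and $M$ are $C^r$.

\begin{Th}\label{th:smooth}
Let $r\ge3$. Suppose that for all $t\ge0$,
\[
\|(\D\Phi^t|_{\T M})^{\pm1}\|\le Ke^{\delta t},\qquad\|A^t\|\le Ke^{\alpha t},\qquad\|(A^t)^{-1}\|\le Ke^{-\beta t},
\]
where $\delta>0$, $\alpha+r\delta<0$ and $2\alpha+(r-1)\delta<\beta<\alpha$. Then $E^s\in C^{r-1}$, and there is a $C^{r-2}$ linearization. If $f\in C^{r+1}$, there is a $C^{r-1}$ linearization.
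\end{Th}

We use the $C^k$ section theorem \cite[\S3]{HPS}, \cite[Thm~5.18]{Shub}, written in terms of the inverse $h$ of the usual overflowing base map.

\begin{ThS}
Let $X$ be a compact Riemannian manifold, possibly with corners, and let $h\colon X\to\inte X$ be a $C^k$ embedding with $\|\D h\|\le\mu$, where $\mu\ge1$. Let $\mathcal D$ be a closed disk bundle in a $C^k$ vector bundle over $X$. Let the maps $\Gamma_x\colon\mathcal D_{h(x)}\to\mathcal D_x$ be jointly $C^k$ and $\theta$-Lipschitz, with $\theta\mu^k<1$. Then exactly one section satisfies $u(x)=\Gamma_x(u(hx))$, and it is $C^k$.
\end{ThS}

(Smoothness up to the boundary follows from interior smoothness and the equation.) We bring this theorem to bear by adding a scaling variable. The idea of obtaining conjugacies as invariant manifolds after a blow-up appears in \cite{CC}.

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Let $k\in\{r-2,r-1\}$ be such that $f\in C^{k+2}$. Put $F=\Phi^T$, $A=A^T$, and
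\[
\mu=Ce^{\delta T},\qquad\lambda=Ce^{\alpha T},\qquad\nu=Ce^{-\beta T}.
\]
Let $F_{11},F_{12},F_{22}$ be the blocks of the upper triangular map $\D F$ on $\T M\oplus\T M^\perp$. For a large $C\ge1$ independent of $T$, we have
\[
\|F_{11}^{\pm1}\|<\mu,\qquad\|A\|,\|F_{22}\|<\lambda,\qquad\|(\D F_m)^{-1}\|<\nu\quad(m\in M).
\]
Fix $T$ so large that $\lambda\mu^r<1$ and $\lambda^2\nu\mu^{r-1}<1$.

\emph{The stable bundle.} The bundle $E^s$ is the graph of a linear map $\ell\colon\T M^\perp\to\T M$, and its invariance reads $\ell_m=F_{11}^{-1}(\ell_{Fm}F_{22}-F_{12})$. The section theorem, on a large disk bundle and with $\theta=\lambda\mu$, gives $\ell\in C^{r-1}$.

\emph{A local parametrization.} Taylor's formula with integral remainder gives
\[
F^{-1}\exp(\D F\,y)=\exp\big(y+B_y(y,y)\big)
\]
for small $y\in\T Q|_M$, where the bilinear map $B_y$ is $C^k$ in $y$. Let
\[
X=\{(p,s)\in E^s\times\R:|p|\le\epsilon,\ |s|\le1\},\qquad h(p,s)=(\lambda^{-1}Ap,\lambda s).
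\]
Along $p=0$ we have $\D h=F_{11}\oplus\lambda^{-1}A\oplus\lambda$. So for small $\epsilon$, $\|\D h\|<\mu$ on $X$ in a metric that is the product metric along $p=0$. Let $\mathcal D_{(p,s)}$ be the closed $\epsilon$-disk in $\T_{\pi p}Q$, and set
\[
\Gamma_{(p,s)}(u)=w+B_{sz}(z,z),\qquad\text{where } w=\lambda^2(\D F)^{-1}u,\quad z=p+sw .
\]
This map has size at most $\lambda^2\nu\epsilon+O(\epsilon^2)$ and Lipschitz constant $\theta\le\lambda^2\nu+O(\epsilon)$. For small $\epsilon$ the section theorem therefore gives a $C^k$ invariant section $u$. Iterating $|u|\le\theta\,|u\circ h|+O(|p|^2)$ shows that $u=O(|p|^2)$.

Put $Z(p,s)=\exp(sp+s^2u(p,s))$. Taylor's formula with $y=sz$ says that $F^{-1}Zh=Z$. Hence the $C^k$ map $\rho(p)=Z(p,1)$ satisfies
\begin{equation}\label{eq:shadow}
d\big(F^n\rho(p),\exp A^np\big)=O(\lambda^{2n}).
\end{equation}
Also $\rho(0_m)=m$, and $\D\rho$ is the identity along the zero section.

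\emph{Equivariance.} Two $F$-orbits that approach $F(M)$ at mutual distance $O(\lambda^{2n})$ must coincide, since $F^{-1}$ is locally $\nu$-Lipschitz there and $\lambda^2\nu<1$. For fixed $t\ge0$ we have $d(\Phi^t\exp y,\exp\D\Phi^ty)=O(|y|^2)$. Together with \eqref{eq:shadow}, this gives $\Phi^t\rho(p)=\rho(A^tp)$ whenever both sides are defined.

Next, for small $p$ let $m=\pi p$ and $m'=P\rho(p)$. The point $F^n\rho(p)$ is within $O(\lambda^n)$ of $F^nm$ by \eqref{eq:shadow}. It is within $O(\lambda^n)$ of $F^nm'$ because $\rho_0^{-1}F\rho_0$ contracts by $\lambda$ near the zero section. On $F(M)$ the map $F^{-1}$ is locally $\mu$-Lipschitz, and $\lambda\mu<1$, so $m=m'$.

\emph{Conclusion.} By the inverse function theorem, $\rho$ is a diffeomorphism near the part of the zero section over the compact set $F(M)\subset\inte M$. Since $P\rho=\pi$ and $\rho=F^{-1}\rho A$, it restricts to a $C^k$ tube over $M$. Lemma~\ref{lem:iterate} with $G=A$ now gives a $C^k$ isomorphism $H=F^{-n}\rho A^n$, and $HA^t=\Phi^tH$ by equivariance.
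\end{proof}

\subsection{Example: two derivatives are lost}\label{sec:example}

For each integer $r\ge3$ we construct a $C^r$ vector field that satisfies the hypotheses of Theorem~\ref{th:smooth}, and of \cite[Thm~3]{EKR}, but has no $C^{r-1}$ conjugacy to $A^t$. The mechanism is a divergent harmonic series, as in Sternberg's $C^1$ contraction with no $C^1$ linearization \cite{Ste,EN}.

Let $Q=(\R/2\pi\mathbb Z)\times\R$. Take a nonzero smooth $b\colon\R\to[0,1]$ supported in $(1,2)$. Let $c(x)=\cos(x-(r-1)\pi/2)$, so that $c^{(r-1)}=\cos$, and let $a_j=j^{-1}2^{-j(r-1)}\le1/4$. Consider
\[
\dot x=0,\qquad\dot y=-\frac{y}{1+w}=-y+\frac{yw}{1+w},\qquad w(x,y)=\sum_{j\ge1}a_j\,b(2^jy)\,c(2^jx).
\]
The summands of $w$ have disjoint supports. So $yw/(1+w)$ is a sum of disjointly supported terms $j^{-1}2^{-jr}\psi_j(2^jx,2^jy)$, where the functions
\[
\psi_j(x,y)=\frac{y\,b(y)c(x)}{1+a_jb(y)c(x)}
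\]
are bounded in $C^r$. The $j$th term has $C^r$ norm $O(1/j)$. Hence the sum converges in $C^r$, and its $r$-jet vanishes on $M=\{y=0\}$. Thus $f\in C^r$, $M$ consists of equilibria, $W=Q$, and $A^t$ is multiplication by $e^{-t}$ on $E^s=M\times\R$. The rate conditions hold with $K=1$, $\delta=1/(2r)$, $\alpha=-1$ and $\beta=-1-\delta$.

Suppose that a $C^{r-1}$ diffeomorphism $Q\to M\times\R$ conjugates $\Phi^t$ to $A^t$, and let $Y$ be its second component. From $Y\circ\Phi^t=e^{-t}Y$ we get $Y(x,0)=0$ and $y\,\partial_yY=(1+w)Y$. Therefore
\[
Y(x,y)=\gamma(x)\,y\,\exp\int_0^yw(x,s)\,\frac{ds}s,\qquad\gamma(x)=\partial_yY(x,0)\ne0 .
\]
With $b_0=\int_1^2b(s)\,ds/s>0$, the function
\[
\log\frac{Y(x,1)}{-Y(x,-1)}=b_0\sum_{j\ge1}a_j\,c(2^jx)
\]
is then $C^{r-1}$. Its derivative of order $r-1$ is continuous and has Fourier series $b_0\sum_jj^{-1}\cos(2^jx)$. But the Fej\'er means of this series at $x=0$ tend to infinity, a contradiction.

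\begin{Rem}
The exponent $r-1$ enters \cite{EKR} through a local theorem quoted from \cite{Sak}. We have not compared that quotation with the original, and our claim concerns only the statement in \cite{EKR}.
\end{Rem}

\section{Conclusion}

The bundle structure of the global stable foliation follows from the existence of any global fiberwise contraction that agrees near $M$ with one time-$T$ map, and a cutoff supplies such a contraction. This proves \cite[Thm~1]{EKR} for all $0\le k\le r$ with no loss of regularity. Requiring the model to be linear is a stronger demand. It can always be met topologically. Under the rate conditions it can be met smoothly, at a cost of two derivatives that cannot be reduced to one. We have used compactness of $M$ throughout, and we have not revisited the applications to singular perturbation theory.

\end{document}
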